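\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\HW}{H^{1,p}_W}

\title[Obstructions to weak approximation by truncation]
{Analytical obstructions to weak approximation: a short proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
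Detaille and Van Schaftingen have shown that, for each integer $p \ge 2$, there is a compact manifold $\N$ for which smooth maps are not sequentially weakly dense in $W^{1,p}(\M,\N)$ as soon as $\dim \M > p$. We give a short and self-contained proof of this theorem, for the same targets. The obstruction comes from one inequality: a Lipschitz map from a unit cube of $\R^{p+1}$ into a Lebesgue null set, at distance $\varepsilon$ from the identity in $L^1$, has $p$-energy at least of order $\ln(1/\varepsilon)$. This inequality follows from a truncation and Brouwer's fixed point theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The weak approximation problem}
Let $\M$ be a Riemannian manifold, possibly with boundary, let $\N \subset \R^\nu$ be a compact connected submanifold without boundary, and let $1 \le p < \infty$. We consider the space
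\[
 W^{1,p}(\M,\N) \coloneqq \{u \in W^{1,p}(\M,\R^\nu) \mid u \in \N \text{ almost everywhere}\}.
\]
A map $u$ in this space belongs to the \emph{sequential weak closure} $\HW(\M,\N)$ of smooth maps if some sequence in $C^\infty(\M,\N)$ is bounded in $W^{1,p}$ and tends to $u$ almost everywhere. The \emph{weak approximation problem} asks whether every Sobolev mapping has this property.

For noninteger $p$, weak and strong approximability are equivalent, and density is decided by the topology of $\M$ and $\N$ \cite{Bethuel1991,HangLinII}. For integer $p$, weak approximation is more flexible. Haj\l asz \cite{Hajlasz}, extending work of Bethuel \cite{Bethuel1990,Bethuel1991}, proved that it always holds when $\N$ is $(p-1)$-connected, and in particular when $p=1$. We refer to Canevari and Orlandi \cite{CO} for a recent description of $\HW$ on domains of $\R^{p+1}$, when $\pi_1(\N)$ acts trivially on $\pi_p(\N)$.

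\subsection{Analytical obstructions}
Bethuel \cite{Bethuel2020} discovered that weak approximation can fail for an integer exponent even on a ball, namely in $W^{1,3}(\mathbb{B}^4,\mathbb{S}^2)$. Detaille and Van Schaftingen then found such obstructions for all the exponents $p \ge 2$. The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{DVS}}]
\label{thm_main}
Let $p \ge 2$ be an integer. There is a compact manifold $\N$ such that
\[
 \HW(\M,\N) \subsetneq W^{1,p}(\M,\N)
\]
for every Riemannian manifold $\M$ of dimension greater than $p$.
\end{theorem}

As in \cite{DVS}, one may take the connected sum $\N = \T^{p+1} \,\#\, \T^{p+1}$, or any target that has the $p$-skeleton of the torus $\T^{p+1}$ as a Lipschitz retract.

The proof of Theorem~\ref{thm_main} occupies Sections~\ref{sec_lower} and~\ref{sec_obstruction}. In Section~\ref{sec_generic}, which is not needed for it, we also recover the two refinements that accompany it in \cite{DVS}.

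\begin{theorem}[\cite{DVS}]
\label{thm_generic}
For the same $p$, $\M$ and $\N$, the set $\HW(\M,\N)$ is not strongly closed in $W^{1,p}(\M,\N)$, and it is meagre in its strong closure.
\end{theorem}

The further results of \cite{DVS}, on spherical targets and on higher order spaces, are not considered here.

\subsection{About the proof}
Throughout, $n \coloneqq p+1$. We keep the geometric setting of \cite{DVS}: the $p$-skeleton $K$ of a cubical grid of $\R^n$, the singular retraction $R$ of $\R^n$ onto $K$, and the lifting of approximating maps to $K$. The difficulty is to show that approximating $R$ on a cube of side $\ell$ costs a factor $\ln \ell$ more than the energy of $R$. In \cite{DVS}, this is obtained from a bubbling theorem on slices, a conical estimate on Brouwer degrees, and an induction on scales.

Our observation is that only two facts matter: \emph{$K$ has measure zero, and $R$ is at bounded distance from the identity}. Given a Lipschitz map $v$ from a unit cube into a null set, we truncate its displacement $v(x)-x$ at a radius $r \le 1/4$. The truncated map covers a definite volume, and it can only do so where the truncation is active. There the displacement lies on a sphere, so that the Jacobian is controlled by the power $n-1$ of the derivative, instead of the power $n$. Integration against $\mathrm{d}r/r$ gives the logarithm. The counterexample is then given by a formula, $u = \iota \circ R \circ (\Phi + a)$, in which $\Phi$ is a sum of vector-valued bump functions, $a$ is a generic vector, and $\iota$ maps $K$ to $\N$. No gluing of manifold-valued maps is required.

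The tools have precedents. The qualitative content of the lower bound in dimension $n$ follows from the lower semicontinuity of $\int \abs{\det \D v}$ along sequences bounded in $W^{1,n-1}$, due to Celada and Dal Maso \cite{CDM}. Truncation at a well-chosen radius is a known technique in that theory; see Fusco and Hutchinson \cite{FH}. Braides, Kristensen and Scalabrino \cite{BKS} have recently used the vanishing of the Jacobian to bound from below homogenized energies of maps into planar networks. The generic choice of $a$ goes back to Federer and Fleming \cite{FF} and to Hardt, Kinderlehrer and Lin \cite{HKL}. The sum defining $\Phi$ is an explicit substitute for the nonlinear uniform boundedness principle \cite{HangLinIII,MVS} invoked in \cite{DVS}. None of these results is assumed below: we use only Brouwer's and Sard's theorems, the area formula, and textbook properties of Sobolev functions.

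\section{Lower bound on the energy of maps into a null set}
\label{sec_lower}

Let $m \ge n = p+1$. We write $x = (x',x'') \in \R^n \times \R^{m-n}$, and we denote by $\D'$ the derivative with respect to $x'$. Matrices carry the Euclidean norm.

\begin{proposition}
\label{prop_log}
Let $Q$ be a translate of $[0,1]^m$, and let $v \colon Q \to \R^n$ be a Lipschitz map whose image has Lebesgue measure zero. Set $w(x) \coloneqq v(x) - x'$. If $\varepsilon > 0$ and $\int_Q \abs{w} \le \varepsilon$, then
\[
 1 + \int_Q \abs{\D w}^p \ge 4^{-n} \ln \frac{1}{4\varepsilon}.
\]
\end{proposition}

\begin{proof}
We may assume that $\varepsilon < 1/4$. For $0 < r \le 1/4$, let $E_r \coloneqq \{\abs{w} > r\}$, and define the Lipschitz maps
\[
 w_r \coloneqq \frac{r\,w}{\max(r,\abs{w})}
 \qquad\text{and}\qquad
 v_r(x) \coloneqq x' + w_r(x).
\]
Write $Q = Q' \times Q''$ and fix $x'' \in Q''$. Let $y$ belong to the cube of side $1/2$ concentric with $Q'$. As $\abs{w_r} \le 1/4$, the map $x' \mapsto y - w_r(x',x'')$ sends $Q'$ into itself. By Brouwer's theorem it has a fixed point, at which $v_r(x',x'') = y$. Outside $E_r$ we have $v_r = v$, and $v(Q)$ is a null set. Almost every such $y$ is therefore attained at a point $(x',x'')$ of $E_r$. The area formula in $x'$ and an integration in $x''$ give
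\begin{equation}
\label{eq_area}
 2^{-n} \le \int_{E_r} \abs{\det (I + \D' w_r)}.
\end{equation}

Almost everywhere in $E_r$, we have $\D' w_r = (r/\abs{w})\, P\, \D' w$, where $P$ is the orthogonal projection onto $w^\perp$. One eigenvalue of this matrix is zero, and the other $n-1 = p$ complex eigenvalues have modulus at most $r\abs{\D w}/\abs{w}$. Hence
\[
 \abs{\det (I + \D' w_r)}
 \le \Bigl(1 + \frac{r \abs{\D w}}{\abs{w}}\Bigr)^p
 \le 2^n \Bigl(1 + \frac{r^p \abs{\D w}^p}{\abs{w}^p}\Bigr).
\]
Since the measure of $E_r$ is at most $\varepsilon/r$, we infer from \eqref{eq_area} that
\[
 4^{-n} \le \frac{\varepsilon}{r} + \int_{\{\abs{w} > r\}} \frac{r^p}{\abs{w}^p} \abs{\D w}^p .
\]
We conclude by integrating against $\mathrm{d}r/r$ over $(\varepsilon,1/4)$, since
\[
 \int_\varepsilon^\infty \frac{\varepsilon}{r^2} \dif r = 1
 \qquad\text{and}\qquad
 \int_0^{\abs{w}} \frac{r^{p-1}}{\abs{w}^p} \dif r = \frac1p \le 1. \qedhere
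\]
\end{proof}

\section{Analytical obstruction for integer exponents}
\label{sec_obstruction}

\subsection{The skeleton and the target manifold}
Let $[y]$ denote the class of $y \in \R^n$ in $\T^n = \R^n/\Z^n$. We consider the null set
\[
 K \coloneqq \{ y \in \R^n \mid y_i \in \Z + \tfrac12 \text{ for some } i\}
\]
and the retraction $R \colon \R^n \setminus \Z^n \to K$ given by
\[
 R(z + y) \coloneqq z + \frac{y}{2\abs{y}_\infty}
 \qquad\text{for } z \in \Z^n \text{ and } 0 < \abs{y}_\infty \le \tfrac12 .
\]
The map $R$ is locally Lipschitz and commutes with integer translations. It satisfies $\abs{R(y) - y} \le \sqrt n$ and $\abs{\D R(y)} \le C/\dist(y,\Z^n)$. As $p < n$, the periodic function $\abs{\D R}^p$ is locally integrable.

All that we require from the target is the existence of Lipschitz maps
\begin{equation}
\label{eq_target}
 \iota \colon K \to \N
 \quad\text{and}\quad
 \rho \colon \N \to K/\Z^n \subset \T^n
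 \qquad\text{such that } \rho(\iota(y)) = [y].
\end{equation}
For an example, let $g(y) \coloneqq \sum_{i=1}^n \sin^2 (\pi y_i)$ and, in the manner of \cite{DVS},
\[
 \N \coloneqq \{([y],t) \in \T^n \times \R \mid g(y) - t^2 = \tfrac12\}.
\]
The critical values of $g(y) - t^2$ are integers, so $\N$ is a smooth compact hypersurface. It is the double of the torus deprived of the topological ball $\{g < 1/2\}$, that is, $\T^n \,\#\, \T^n$. Since $g \ge 1$ on $K$, and since $\{g \ge 1/2\}$ is at positive distance from $\Z^n$, the maps
\[
 \iota(y) \coloneqq \Bigl([y], \sqrt{g(y) - \tfrac12}\Bigr)
 \qquad\text{and}\qquad
 \rho([y],t) \coloneqq [R(y)]
\]
satisfy \eqref{eq_target}.

\subsection{Construction of the mapping}
Let $m \coloneqq \dim \M \ge n$, $\Omega \coloneqq (0,1)^m$ and $Q \coloneqq [2,3]^m$. We choose $\Psi \in C_c^\infty((1,4)^m,\R^n)$ with $\Psi(x) = x'$ on $Q$, and we define on $\R^m$
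\begin{equation}
\label{eq_Phi}
 \Phi(x) \coloneqq \sum_{j = 1}^\infty \ell_j \Psi(4^j x),
 \qquad\text{where}\quad
 \ell_j \coloneqq \Bigl(\frac{4^{j(m-p)}}{j^2}\Bigr)^{1/p}.
\end{equation}
The terms have disjoint supports, which lie in $\Omega$ and accumulate only at the origin. Thus $\Phi$ is smooth in $\R^m \setminus \{0\}$ and, by scaling,
\[
 \int_{\R^m} \abs{\Phi}^p + \abs{\D \Phi}^p \le C \sum_{j=1}^\infty \frac{1}{j^2} < \infty.
\]

\begin{lemma}
\label{lem_sobolev}
For almost every $a \in (0,1)^n$, the map $U \coloneqq R \circ (\Phi + a)$ belongs to $W^{1,p}_{\mathrm{loc}}(\R^m,\R^n)$ and satisfies $\abs{U - \Phi} \le 2\sqrt n$.
\end{lemma}

\begin{proof}
By Sard's theorem, for almost every $a$, the closed set $\{0\} \cup (\Phi + a)^{-1}(\Z^n)$ consists of a point and a submanifold of codimension $n \ge 2$. Almost every line parallel to a coordinate axis avoids this set, outside which $U$ is locally Lipschitz and $\abs{U-\Phi} \le \sqrt n + \abs{a} \le 2\sqrt n$. In particular, $U \in L^p_{\mathrm{loc}}$, and $U$ is locally absolutely continuous on these lines.

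By Fubini's theorem, $R$ is differentiable at $\Phi(x) + a$ for almost every $(x,a)$. The chain rule and the periodicity of $\D R$ then yield
\[
 \int_{(0,1)^n} \int_{\R^m} \abs{\D U}^p \dif x \dif a
 \le \int_{(0,1)^n} \abs{\D R}^p \int_{\R^m} \abs{\D \Phi}^p < \infty,
\]
so that $\D U \in L^p$ for almost every $a$.
\end{proof}

For such an $a$, we set
\[
 u \coloneqq \iota \circ U \in W^{1,p}_{\mathrm{loc}}(\R^m,\N).
\]
Outside $\Omega$, this map is equal to the constant $b \coloneqq \iota(R(a))$.

\subsection{The counterexample}

\begin{proposition}
\label{prop_counterexample}
No sequence $(u_k)$ in $C^\infty(\overline\Omega,\N)$ that is bounded in $W^{1,p}$ converges to $u$ almost everywhere in $\Omega$.
\end{proposition}

\begin{proof}
Assume that $(u_k)$ is such a sequence. As the cube $\overline\Omega$ is simply connected, $\rho \circ u_k$ lifts to a Lipschitz map $v_k \colon \overline\Omega \to K$, with $[v_k] = \rho \circ u_k$ and $\abs{\D v_k} \le C \abs{\D u_k}$. Adding an integer vector, we arrange that the mean of $v_k$ lies in $[0,1]^n$. By Poincar\'e's inequality, $(v_k)$ is bounded in $W^{1,p}(\Omega,\R^n)$. Since $p > 1$, a subsequence converges in $L^1$ and almost everywhere to some $V \in W^{1,p}(\Omega,\R^n)$. Now $[V] = \rho \circ u = [U]$, so $V - U$ is a Sobolev map into $\Z^n$, and is therefore constant. Subtracting this integer vector from $v_k$, we may assume that $v_k \to U$ in $L^1(\Omega)$.

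For each $j \ge 1$, the Lipschitz maps
\[
 v_{j,k}(x) \coloneqq \ell_j^{-1} v_k(4^{-j} x), \qquad x \in Q,
\]
take their values in the null set $\ell_j^{-1} K$. As $\Phi(4^{-j}x) = \ell_j x'$ on $Q$ and $\abs{U - \Phi} \le 2\sqrt n$,
\[
 \lim_{k \to \infty} \int_Q \abs{v_{j,k}(x) - x'} \dif x \le \frac{2 \sqrt n}{\ell_j}.
\]
For large $k$, Proposition~\ref{prop_log} thus applies with $\varepsilon = 3\sqrt n/\ell_j$. By a change of variable and the choice of $\ell_j$,
\[
 \liminf_{k \to \infty} \int_{4^{-j} Q} \abs{\D v_k}^p
 = \frac{1}{j^2} \liminf_{k \to \infty} \int_Q \abs{\D v_{j,k}}^p
 \ge \frac{c \ln \ell_j - C}{j^2},
\]
where $c > 0$ and $C$ depend only on $n$. The cubes $4^{-j}Q \subset \Omega$ are disjoint, and $p \ln \ell_j \ge j \ln 4 - 2 \ln j$. Consequently,
\[
 \liminf_{k \to \infty} \int_\Omega \abs{\D v_k}^p
 \ge \sum_{j=1}^\infty \frac{c \ln \ell_j - C}{j^2} = \infty,
\]
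which contradicts the boundedness of $(v_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We identify an open subset of the interior of $\M$ with $\R^m$ through a chart, and we extend $u$ by $b$ to the rest of $\M$. On compact subsets of the chart, the metric is comparable to the Euclidean one. Hence $u \in W^{1,p}(\M,\N)$, and $u \notin \HW(\M,\N)$ by Proposition~\ref{prop_counterexample}.
\end{proof}

\begin{remark}
If $\M$ has infinite volume, the condition $u \in L^p$ requires $b = 0$. This is only a normalization: we choose one $a$ that is suitable for all $m \ge n$, and we translate $\N$ in $\R^\nu$ accordingly, independently of $\M$.
\end{remark}

\section{Genericity of the obstruction}
\label{sec_generic}

We now prove Theorem~\ref{thm_generic}, for any target satisfying \eqref{eq_target}. The constructions are variants of standard ones: the removal of singularities along segments \cite{Bethuel1990,Bethuel1991} and, as in \cite{DVS}, the opening of maps of Brezis and Li \cite{BL}. We write $\HW$ for $\HW(\M,\N)$ and $\overline{\HW}$ for its strong closure. Approximating maps may be taken merely Lipschitz on a compact part of the chart, since they can then be smoothed by mollification and projection onto $\N$.

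\subsection{Approximation of the partial sums}
Let $\Phi^J$ be the sum of the first $J$ terms in \eqref{eq_Phi}, and let $u^J \coloneqq \iota \circ R \circ (\Phi^J + a)$.

\begin{lemma}
\label{lem_partial}
For almost every $a \in (0,1)^n$ and every $J$, the map $u^J$ is the almost everywhere limit of Lipschitz maps $u^J_k \colon \R^m \to \N$ that are equal to $b$ outside $\Omega$ and have bounded $p$-energy.
\end{lemma}

\begin{proof}
Fix $J$, and take $L \in \mathbb{N} + \frac12$ with $L > \sup \abs{\Phi^J} + 1$. For $0 < \varepsilon < 1/2$, we construct a Lipschitz map $R_\varepsilon \colon [-L,L]^n \to K$ by modifying $R$ in the tubes
\[
 \{(\xi,t) \in \R^p \times [-L,L] \mid \abs{\xi - z}_\infty < \varepsilon\},
 \qquad z \in \Z^p \cap [-L,L]^p.
\]
By translation, it suffices to treat $z = 0$. For $\abs{\theta}_\infty = 1$, we have $R(\varepsilon\theta,t) = (\alpha(t)\theta,\beta(t))$. The functions $\alpha$ and $\beta$ are $(C/\varepsilon)$-Lipschitz and bounded by $L$, and for each $t$, either $\alpha(t) = \frac12$ or $\beta(t) \in \Z + \frac12$. The broken line with successive vertices
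\[
 (\alpha(t)\theta,\beta(t)), \qquad (\theta/2,\beta(t)), \qquad (\theta/2,L), \qquad (0,L)
\]
therefore lies in $K$. We let $R_\varepsilon(s\theta,t)$ take these four values at $s = \varepsilon$, $2\varepsilon/3$, $\varepsilon/3$ and $0$, and be affine in $s$ in between. In particular, $R_\varepsilon(\xi,t) = (3\xi/(2\varepsilon),L)$ when $\abs{\xi}_\infty \le \varepsilon/3$. Then $\abs{\D R_\varepsilon} \le C_L/\varepsilon$ in the tubes, whose total volume is at most $C_L \varepsilon^p$. The $p$-energy of $R_\varepsilon$ is thus bounded uniformly in $\varepsilon$.

Let $u^J_k \coloneqq \iota \circ R_{1/k} \circ (\Phi^J + a)$. For almost every $(x,a)$, we have $u^J_k(x) = u^J(x)$ when $k$ is large. Moreover, $u^J_k = b$ outside $\Omega$ when $k$ is large. As in Lemma~\ref{lem_sobolev},
\[
 \int_{(0,1)^n} \int_{\R^m} \abs{\D u^J_k}^p \dif x \dif a
 \le C \int_{[-L,L]^n} \abs{\D R_{1/k}}^p \int_{\R^m} \abs{\D \Phi^J}^p .
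\]
By Fatou's lemma, for almost every $a$ a subsequence has bounded energy.
\end{proof}

From now on, $a$ satisfies both Lemmas~\ref{lem_sobolev} and~\ref{lem_partial}. Since $u^J = u$ outside $4^{-J}\Omega$ and $u^J = b$ inside, $u^J \to u$ strongly as $J \to \infty$. Hence $u \in \overline{\HW} \setminus \HW$, which is the first assertion of Theorem~\ref{thm_generic}.

\subsection{Meagreness}

\begin{proof}[End of the proof of Theorem~\ref{thm_generic}]
For $i \in \mathbb{N}$, let $F_i$ be the set of maps in $W^{1,p}(\M,\N)$ that are limits in $L^p_{\mathrm{loc}}$ of smooth maps into $\N$ with $W^{1,p}$ norm at most $i$. These sets are strongly closed, and their union is $\HW$. It therefore suffices to approximate each $f \in \HW$ strongly by elements of $\overline{\HW} \setminus \HW$. Let $(f_k)$ be a bounded sequence of smooth maps converging to $f$ almost everywhere. We work in the chart.

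We first make these maps constant on a ball. Let $\eta \in C^\infty(\R^m,[0,1])$ vanish on $B_{1/2}$ and be equal to $1$ outside $B_1$. For $0 < \delta < 1$ and $z \in B_1$, set $\varphi_z(z + h) \coloneqq z + \eta(h/\delta) h$, and extend $\varphi_z$ to $\M$ by the identity. Then $\abs{\D\varphi_z} \le C$ and, integrating first in $z$ for fixed $h$, we have for every Borel function $G \ge 0$
\[
 \int_{B_1} \Bigl(\int_{B_\delta(z)} G \circ \varphi_z\Bigr) \dif z \le C\delta^m \int_{B_2} G.
\]
We apply this to $G = \abs{\D f_k}^p$ and to the indicator function of the null set where $f_k \not\to f$. By Fatou's lemma, there are a point $z$ and a subsequence for which
\[
 f_k \circ \varphi_z \to f \circ \varphi_z \text{ almost everywhere}
 \qquad\text{and}\qquad
 \int_{B_\delta(z)} \abs{\D (f_k \circ \varphi_z)}^p \le C \delta^m,
\]
with $C$ independent of $\delta$. Thus $f \circ \varphi_z$ belongs to $\HW$, agrees with $f$ outside $B_\delta(z)$, and has energy at most $C\delta^m$ inside. It tends strongly to $f$ as $\delta \to 0$. After translating the chart, we may hence assume that $f_k$ and $f$ are equal to constants $b_k \to b_\infty$ on a fixed ball centred at the origin.

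We now insert a small copy of $u$. Let $\gamma_k \colon [0,1] \to \N$ be a minimizing geodesic from $b$ to $b_k$. Along a subsequence, $\gamma_k$ converges uniformly to a Lipschitz path $\gamma$ from $b$ to $b_\infty$. For small $\lambda > 0$, define
\[
 f^\lambda(x) \coloneqq
 \begin{cases}
  u(x/\lambda) & \text{if } \abs{x}_\infty \le 2\lambda,\\
  \gamma(\abs{x}_\infty/\lambda - 2) & \text{if } 2\lambda \le \abs{x}_\infty \le 3\lambda,\\
  f(x) & \text{elsewhere in } \M.
 \end{cases}
\]
The energy of $f^\lambda$ in the modified cube is at most $C\lambda^{m-p}$, so $f^\lambda \to f$ strongly as $\lambda \to 0$. By Proposition~\ref{prop_counterexample}, $f^\lambda \notin \HW$. Finally, replacing $u$ by $u^J$ in this formula gives maps that tend strongly to $f^\lambda$ as $J \to \infty$. They belong to $\HW$, as one sees by replacing $(u^J,\gamma,f)$ by $(u^J_k,\gamma_k,f_k)$. Therefore $f^\lambda \in \overline{\HW} \setminus \HW$.
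\end{proof}

\end{document}
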